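\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\usepackage[margin=1.25in]{geometry}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}

\title{A Short Derivation of\\ Multisource Shannon Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}

This paper gives a short proof of the theorem of Walker-Jones (2019) that five axioms on the cost of questions force the cost of learning the state of the world to be Multisource Shannon Entropy. Averaging over a random cut of the unit interval identifies the cost of each yes or no question, and comparison with a cost that ignores the order of questions identifies the cheapest strategy. The proof needs no earlier characterization of entropy, no derivatives, and no approximation by rational probabilities.

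\section{Introduction}

Some facts are harder to learn than others, even when they are equally uncertain. Shannon Entropy depends only on probabilities, so models of rational inattention that are built on it cannot express this difference.

Walker-Jones (2019) responds with Multisource Shannon Entropy (MSSE). His Theorem 1, on which the rest of his analysis rests, derives MSSE from five axioms. The derivation has two tasks: to show that each yes or no question costs a multiple of its entropy, and to show that no strategy improves on asking such questions in increasing order of their multipliers.

This paper shortens both tasks while keeping the axioms and the conclusion. For the first, we subtract from the cost of a question the multiple of entropy that has the same average. One integration shows that the supremum norm of the remainder is at most three quarters of itself, so the remainder is zero. For the second, we write down a cost that never exceeds the true one and is the same for all strategies that reveal the state. The only facts about entropy that we use are the chain rule and that conditioning does not increase it.

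\subsection{Literature Review}

The closest work is Walker-Jones (2019), to which the setting, the axioms, and the theorem are due. Its proof adapts the counting argument of Shannon (1948) and then sorts questions by exchanging neighbors. Our Lemma 1 keeps two of its devices: appending a redundant question, and comparing the three binary coarsenings of a three-event partition. Walker-Jones (2025) gives a later foundation for the measure under the name Multi-Attribute Shannon Entropy.\footnote{We work with the 2019 axioms. The proofs of the later paper were not available to us, so Section 4 makes no direct comparison with them.}

The functional equation in Lemma 1 is a form of the fundamental equation of information, and the reduction to three events is classical. Tverberg (1958) finds the symmetric integrable solutions, and the idea of integrating the equation is his. Lee (1964) requires only measurability, so the analytic fact behind our Lemma 2 is known. Using the equation to propagate bounds is also standard (Lee, 1964; Diderrich, 1975), and Bennequin and Vigneaux (2019) study the equation without a symmetry assumption. A different route, due to Faddeev (1956), passes through additive arithmetic functions; Sobieszek (2012) and Leinster (2021) give modern accounts.

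What appears to be new is solving the equation by a contraction. The integral operator that arises is familiar from another subject. It governs the limiting mean running time of Hoare's selection algorithm, a problem in which contraction arguments are well established (Gr\"ubel \& R\"osler, 1996; Paulsen, 1997). We have not seen it used to characterize entropy.

Our comparison cost weights conditional entropies by the gaps between successive multipliers. These weights are borrowed from the duality proof of the greedy algorithm for polymatroids (Edmonds, 1970), of which entropy is an example (Fujishige, 1978). None of the results in this review is assumed in our proofs.

\subsection{Organization of Paper}

Section 2 fixes notation for entropy and gives two examples. Section 3 states the axioms and the results. Section 4 returns to the examples to compare the proof with earlier ones, and Section 5 is the conclusion. The Appendix contains the whole proof.

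\section{Questions and Shannon Entropy}

Let $\Omega$ be a finite set of at least two \textbf{states}. A \textbf{partition}, or question, divides $\Omega$ into two or more nonempty events, and it is \textbf{binary} if there are exactly two. We write $\cP(\omega)$ for the event of $\cP$ that contains $\omega$. A partition $\cQ$ is \textbf{finer} than $\cP$ if every event of $\cP$ is a union of events of $\cQ$. The coarsest partition finer than each of $\cP_1,\dots,\cP_n$ is the partition they \textbf{generate}, written $\cP_1\times\dots\times\cP_n$.

For a probability measure $\mu$ on $\Omega$, \textbf{Shannon Entropy} and \textbf{conditional entropy} are
\[
\cH(\cP,\mu)=-\sum_{A\in\cP}\mu(A)\log\mu(A),\qquad
\cH(\cP|\cQ,\mu)=\E\Big[\cH\big(\cP,\mu(\cdot|\cQ(\omega))\big)\Big].
\]
Here $0\log0=0$, and $\omega$ is drawn from $\mu$, so we never condition on a null event. We allow $\cQ=\{\Omega\}$, which means no conditioning. We use the chain rule,
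\begin{equation}\label{chain}
\cH(\cP_1\times\dots\times\cP_n|\cQ,\mu)=\sum_{k=1}^n\cH(\cP_k|\cQ\times\cP_1\times\dots\times\cP_{k-1},\mu),
\end{equation}
and the bounds
\begin{equation}\label{cond}
0\le\cH(\cP|\cQ,\mu)\le\cH(\cP,\mu),
\end{equation}
the first of which is an equality when $\cQ$ is finer than $\cP$ (Cover \& Thomas, 2006, Chapter 2).

\subsection{Example 1: Two Cuts of an Interval}

Cut the unit interval at two points $s<t$, and suppose that an agent wants to know which of the three pieces contains a uniformly drawn point. They can ask about the cut at $s$ and then, if necessary, the cut at $t$, or they can start at $t$. Suppose that a question whose answers have probabilities $p$ and $1-p$ costs $f(p)$, with $f(0)=f(1)=0$. The two orders are always equally costly when
\begin{equation}\label{fe}
f(s)+(1-s)f\Big(\frac{t-s}{1-s}\Big)=f(t)+t\,f\Big(\frac st\Big)\qquad\text{for all }0<s<t<1.
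\end{equation}
The function $h(p)=-p\log p-(1-p)\log(1-p)$ solves (\ref{fe}), because both sides then equal the entropy of the probabilities $(s,\,t-s,\,1-t)$.

\subsection{Example 2: Two Sources of Information}

Following Walker-Jones (2019), let each of two options have a high or a low value, so that there are four states. The question $\cP_i$ reveals the value of option $i$ and costs $\lambda_i\cH(\cP_i,\mu)$, where $0<\lambda_1<\lambda_2$. Every other binary question costs a still larger multiple of its entropy. Order now matters, since with correlated values the cheap question partly answers the expensive one. The natural plan is to ask $\cP_1$ and then $\cP_2$. To prove it optimal one must rule out every other list of questions, binary or not.

\section{Multisource Shannon Entropy (MSSE)}

This section restates the model of Walker-Jones (2019), and then gives our two lemmas and his theorem.

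\subsection{Formal Setting}

The primitive is a real number $C(\cP,\mu)$, the cost of asking $\cP$ under the belief $\mu$. A \textbf{learning strategy} is a list $S=(\cP_1,\dots,\cP_n)$ of distinct partitions, and it is \textbf{binary} if all of them are. Each question is priced at the belief held when it is asked:
\begin{equation}\label{cost}
C(S,\mu)=\sum_{k=1}^n\E\Big[C\big(\cP_k,\mu(\cdot|\cap_{i<k}\cP_i(\omega))\big)\Big].
\end{equation}
We call $S$ \textbf{equivalent} to $\cP$ if $\cP_1\times\dots\times\cP_n=\cP$. Let $S^b(\cP)$ be the set of binary strategies equivalent to $\cP$, and let $S(\Omega)$ be the set of all strategies equivalent to the partition into single states.

A partition is \textbf{learning strategy invariant}, or just invariant, if under each belief all strategies equivalent to it cost the same. Every binary partition is invariant, since only one strategy is equivalent to it.

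\subsection{Axioms}

\noindent\textbf{Axiom 1 (Efficient Yes or No Questions):} For every $\cP$ and $\mu$,
\[
C(\cP,\mu)\ge\min_{S^b\in S^b(\cP)}C(S^b,\mu).
\]

\head{Axiom 2 (More States are Harder to Differentiate):} Let $\cP$ be invariant. If $\mu$ is spread evenly over $n$ events of $\cP$, and $\tilde\mu$ over $n+1$ of them, then $C(\cP,\mu)<C(\cP,\tilde\mu)$.

\head{Axiom 3 (Continuity):} Let $\cP$ be invariant. If the same events of $\cP$ have positive probability under $\mu$ and $\tilde\mu$, then $C(\cP,\alpha\mu+(1-\alpha)\tilde\mu)$ is continuous in $\alpha\in[0,1]$.

\head{Axiom 4 (Measurement):} Let $\cP$ be invariant. Then $C(\cP,\mu)$ depends on $\mu$ only through the probabilities of the events of $\cP$.

\head{Axiom 5 (Subdivision):} Let $\cP$ be invariant with $m$ events, and let $n>m$. The cost of $\cP$ is compatible with the existence, on a finer finite state space, of an invariant partition that has $n$ events and is finer than $\cP$.

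\bigskip

A finer state space is one obtained by splitting states. Compatibility has the meaning that it has in the original proofs: there is a cost function on the finer space, also written $C$ and subject to the axioms, that leaves the cost of $\cP$ unchanged and makes the finer partition invariant. We need only the case $m=2$, $n=3$, and on the finer space we need only Axiom 4.

The axioms do not assume that costs are symmetric in the answers, or that they are continuous or even bounded as an answer becomes certain. Our first lemma nevertheless places every binary question in the situation of Example 1.

\head{Lemma 1.} Suppose that $C$ satisfies Axioms 4 and 5, and let $\cP=\{A,A^c\}$ be binary. Then $C(\cP,\mu)=f(\mu(A))$ for a function $f:[0,1]\to\mathbb{R}$ that satisfies $f(0)=f(1)=0$, $f(p)=f(1-p)$, and equation (\ref{fe}).

\smallskip
\noindent The results of this section are proved in the Appendix.

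\head{Lemma 2.} Suppose that $C$ satisfies Axioms 2--5. Each binary partition $\cP$ has a \textbf{multiplier} $\lambda(\cP)>0$ such that $C(\cP,\mu)=\lambda(\cP)\cH(\cP,\mu)$ for every $\mu$.

\bigskip

In words, a single number describes how hard a given yes or no question is.

\subsection{Total Uncertainty}

List the distinct multipliers of the binary partitions of $\Omega$ as $\lambda_1<\lambda_2<\cdots$. Let $\cP_{\lambda_j}$ be generated by all binary partitions with multiplier $\lambda_j$, and set
\[
\lambda_0=0,\qquad\cQ_0=\{\Omega\},\qquad\cQ_j=\cP_{\lambda_1}\times\dots\times\cP_{\lambda_j}.
\]
Thus $\cQ_j$ records what can be learned with multipliers of at most $\lambda_j$. The binary partitions together separate all states, so there is a first index $M$ for which $\cQ_M$ is the partition into single states.

\head{Theorem 1} (Walker-Jones, 2019)\textbf{.} Under Axioms 1--5, the constants $0<\lambda_1<\dots<\lambda_M$ and the partitions $\cP_{\lambda_1},\dots,\cP_{\lambda_M}$ satisfy, for every probability measure $\mu$,
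\begin{equation}\label{msse}
\min_{S\in S(\Omega)}C(S,\mu)
=\sum_{i=1}^M\lambda_i\,\E\Big[\cH\big(\cP_{\lambda_i},\mu(\cdot|\cap_{j<i}\cP_{\lambda_j}(\omega))\big)\Big].
\end{equation}

\medskip

The right side is MSSE, and in our notation it is $\sum_{i=1}^M\lambda_i\cH(\cP_{\lambda_i}|\cQ_{i-1},\mu)$. The agent pays each source only for what the cheaper sources leave unresolved.

\section{Comparisons with the Standard Proofs}

The original proof of Theorem 1 goes through five lemmas, numbered 1, 2, 4, 5, and 6 in Walker-Jones (2019). We compare our argument with it, and with what could be assembled from the classical literature.

\subsection{Example 1 Revisited}

The original proof identifies the cost of a question by Shannon's method. It constructs a symmetric cost on probability vectors of every length, shows that this cost is logarithmic on uniform vectors by trapping powers of one integer between powers of another, extends the formula to rational probabilities, and passes to the limit. This requires invariant subdivisions of unbounded size. Faddeev's method has the same outline, with a lemma on additive arithmetic functions in place of monotonicity.

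Tverberg's method stays with three events, and it is the shortest earlier route that we know. To apply it here one would still need Lemma 1, and also a bound like the one that opens our proof of Lemma 2, because Axiom 3 does not by itself give integrability. The method then integrates the equation, uses the result repeatedly to show that $f$ is twice differentiable, differentiates the equation in both variables, changes variables to find that $p(1-p)f''(p)$ is constant, solves this differential equation, and determines the constants of integration.

Our proof ends at the first integration. Fix one cut in Example 1 at $p$, and draw the other uniformly from the whole interval. Of the four terms in (\ref{fe}), one is $f(p)$. Two evaluate $f$ at a uniformly distributed point, so they vanish on average for a solution with integral zero. The last has average weight at most $3/4$. A bounded solution with integral zero must therefore vanish.

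\subsection{Example 2 Revisited}

The original proof finds the best binary strategy by means of an exchange inequality for neighboring questions. It sorts an optimal list, pads it with redundant questions, and sorts it again. Passing to arbitrary strategies takes some further care, because the replacement offered by Axiom 1 may depend on the belief, whereas a strategy is a fixed list. Edmonds's theorem would likewise cover only the ordering of the binary questions.

We treat all strategies at once, without modifying any of them. In Example 2, consider the cost
\[
D(\cP,\mu)=\lambda_1\cH(\cP,\mu)+(\lambda_2-\lambda_1)\cH(\cP|\cP_1,\mu).
\]
It charges the low rate on all information, and a surcharge on whatever $\cP_1$ could not have supplied. By the chain rule, all strategies that reveal the state have the same cost under $D$. No question costs less under $C$ than under $D$, and the two costs agree along $(\cP_1,\cP_2)$. That plan is therefore optimal. The general proof has one surcharge for each further multiplier.

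\section{Conclusion}

MSSE follows from one identity on three events, one integral estimate, and one comparison of costs. The proof also shows how little of the axioms is needed. Axioms 2--4 are applied only to binary partitions, Axiom 2 serves only to make the multipliers positive, and Axiom 5 is used only to split one answer of a yes or no question in two.

\newpage
\section*{Appendix}

\noindent\textbf{Proof of Lemma 1.} Axiom 5 gives an invariant partition $\{B_1,B_2,B_3\}$ finer than $\cP$. Then $\cP$ is one of the binary partitions $\cR_i=\{B_i,B_i^c\}$, and by Axiom 4 we can write $C(\cR_i,\mu)=f_i(\mu(B_i))$. Let $i,j,k$ be any ordering of $1,2,3$.

The strategies $(\cR_i,\cR_j)$ and $(\cR_i,\cR_j,\cR_k)$ are both equivalent to $\{B_1,B_2,B_3\}$, so they cost the same. Taking $\mu$ to be a point mass outside or inside $B_k$ gives $f_k(0)=f_k(1)=0$. Hence, when the three events have positive probabilities $p_1,p_2,p_3$, the strategy $(\cR_i,\cR_j)$ costs
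\[
f_i(p_i)+(1-p_i)\,f_j\Big(\frac{p_j}{1-p_i}\Big).
\]
By invariance this does not depend on the pair $(i,j)$. Comparing $(i,j)$ with $(i,k)$ gives $f_j(x)=f_k(1-x)$ for all $x$. As the ordering was arbitrary, $f_i(x)=f_k(1-x)=f_j(x)$. So $f_1,f_2,f_3$ are a single function $f$, and $f(x)=f(1-x)$. Comparing $(1,2)$ with $(3,1)$ at $(p_1,p_2,p_3)=(s,\,t-s,\,1-t)$ now gives (\ref{fe}). $\blacksquare$

\head{Proof of Lemma 2.} Take $f$ from Lemma 1. By Axiom 3 it is continuous on $(0,1)$. To see that it is bounded, let $K$ be the maximum of $|f|$ on $[\frac14,\frac12]$. For $0<s<\frac14$ we have $\frac{1/2-s}{1-s}\in[\frac13,\frac12]$, so (\ref{fe}) with $t=\frac12$ gives
\[
|f(s)|\le2K+\tfrac12|f(2s)|.
\]
Induction on the number of doublings that bring $s$ into $[\frac14,\frac12]$ gives $|f|\le4K$ on $(0,\frac12]$, and symmetry covers the other half.

Choose $\lambda$ so that $g=f-\lambda h$ has $\int_0^1g=0$, and let $N=\sup|g|<\infty$. Both $f$ and $h$ satisfy (\ref{fe}), so $g$ does too. Fix $p\in(0,1)$ and apply (\ref{fe}) to the two points $p$ and $u$:
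\[
g(p)=\begin{cases}
g(u)-p\,g\big(\frac up\big)+(1-u)\,g\big(\frac{p-u}{1-u}\big)&\text{if }0<u<p,\\[6pt]
g(u)-(1-p)\,g\big(\frac{u-p}{1-p}\big)+u\,g\big(\frac pu\big)&\text{if }p<u<1.
\end{cases}
\]
Integrate over $u\in(0,1)$. The first terms together contribute $\int_0^1g=0$. The middle terms contribute $-p^2\int_0^1g=0$ and $-(1-p)^2\int_0^1g=0$. Only the last terms remain, so
\[
|g(p)|\le N\int_0^1\max\{u,1-u\}\,du=\tfrac34N.
\]
Since also $g(0)=g(1)=0$, we have $N\le\frac34N$. Thus $N=0$ and $f=\lambda h$. Axiom 2 gives $0=f(1)<f(\frac12)=\lambda\log2$, so $\lambda>0$. $\blacksquare$

\head{Proof of Theorem 1.} List all binary partitions with multiplier $\lambda_1$, then all those with multiplier $\lambda_2$, and so on through $\lambda_M$. This strategy lies in $S(\Omega)$. By Lemma 2 and (\ref{chain}), its $i$th block costs $\lambda_i\cH(\cP_{\lambda_i}|\cQ_{i-1},\mu)$, so it attains the right side of (\ref{msse}).

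For the lower bound, define
\[
D(\cP,\mu)=\sum_{j=1}^M(\lambda_j-\lambda_{j-1})\,\cH(\cP|\cQ_{j-1},\mu),
\]
and extend $D$ to strategies as in (\ref{cost}). The expectation of $\cH(\cP|\cQ,\mu(\cdot|\cR(\omega)))$ is $\cH(\cP|\cQ\times\cR,\mu)$, so (\ref{chain}), applied for each $j$, gives
\begin{equation}\label{path}
D(S,\mu)=D(\cP,\mu)\qquad\text{whenever $S$ is equivalent to $\cP$.}
\end{equation}

We claim that $C(\cP,\mu)\ge D(\cP,\mu)$ for all $\cP$ and $\mu$. First let $\cP$ be binary with multiplier $\lambda_i$. Any term of $D$ with $j>i$ vanishes, because $\cQ_{j-1}$ is then finer than $\cP$. The other weights are positive and sum to at most $\lambda_i$. By (\ref{cond}) and Lemma 2, $D(\cP,\mu)\le\lambda_i\cH(\cP,\mu)=C(\cP,\mu)$. This holds at every belief, so by (\ref{cost}) it extends to binary strategies. For arbitrary $\cP$ and $\mu$, Axiom 1 and (\ref{path}) then give some $S^b\in S^b(\cP)$ with
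\[
C(\cP,\mu)\ge C(S^b,\mu)\ge D(S^b,\mu)=D(\cP,\mu),
\]
which proves the claim.

Finally, let $S\in S(\Omega)$. By the claim, (\ref{path}), and (\ref{chain}),
\begin{align*}
C(S,\mu)\ge D(S,\mu)=D(\cQ_M,\mu)
&=\sum_{j=1}^M(\lambda_j-\lambda_{j-1})\sum_{i=j}^M\cH(\cP_{\lambda_i}|\cQ_{i-1},\mu)\\
&=\sum_{i=1}^M\lambda_i\,\cH(\cP_{\lambda_i}|\cQ_{i-1},\mu).\quad\blacksquare
\end{align*}

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1cm}\setlength{\itemindent}{-1cm}\setlength{\itemsep}{0pt}}

\item Bennequin, D., \& Vigneaux, J. P. (2019). \emph{A functional equation related to generalized entropies and the modular group.} arXiv:1910.06927.

\item Cover, T. M., \& Thomas, J. A. (2006). \emph{Elements of information theory} (2nd ed.). Wiley.

\item Diderrich, G. T. (1975). The role of boundedness in characterizing Shannon entropy. \emph{Information and Control, 29}, 149--161.

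\item Edmonds, J. (1970). Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial structures and their applications} (pp. 69--87). Gordon and Breach.

\item Faddeev, D. K. (1956). On the concept of entropy of a finite probabilistic scheme. \emph{Uspekhi Matematicheskikh Nauk, 11}, 227--231.

\item Fujishige, S. (1978). Polymatroidal dependence structure of a set of random variables. \emph{Information and Control, 39}, 55--72.

\item Gr\"ubel, R., \& R\"osler, U. (1996). Asymptotic distribution theory for Hoare's selection algorithm. \emph{Advances in Applied Probability, 28}, 252--269.

\item Lee, P. M. (1964). On the axioms of information theory. \emph{Annals of Mathematical Statistics, 35}, 415--418.

\item Leinster, T. (2021). \emph{Entropy and diversity: The axiomatic approach.} Cambridge University Press.

\item Paulsen, V. (1997). The moments of FIND. \emph{Journal of Applied Probability, 34}, 1079--1082.

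\item Shannon, C. E. (1948). A mathematical theory of communication. \emph{Bell System Technical Journal, 27}, 379--423.

\item Sobieszek, T. (2012). \emph{A note on Shannon entropy.} arXiv:1203.3322.

\item Tverberg, H. (1958). A new derivation of the information function. \emph{Mathematica Scandinavica, 6}, 297--298.

\item Walker-Jones, D. (2019). \emph{Rational inattention and perceptual distance.} arXiv:1909.00888.

\item Walker-Jones, D. (2025). Foundation and identification of multi-attribute Shannon entropy. \emph{Games and Economic Behavior.}

\end{list}

\end{document}
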